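\documentclass[a4paper,leqno,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand\R{{\mathbb R}}
\newcommand\G{\mathcal G}
\newcommand\K{\mathcal K}
\newcommand\vv{\textsc{v}}
\newcommand\Lcl{L^{\rm cl}}
\newcommand\dx{\,dx}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Sharp Lieb--Thirring inequalities on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the non-compact graphs on which, for every choice of the edge
lengths, the Lieb--Thirring inequality of order $\gamma\geq 3/2$ holds with
the semiclassical constant. They are exactly the graphs where no edge cuts
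off a compact part. This settles a problem left open by Demirel and Harrell,
who proved the inequality on trees for $\gamma\geq2$ and showed that it can
fail on other graphs. The proof extends to systems of functions the
rearrangement principle found by Adami, Serra and Tilli for NLS ground states.
\end{abstract}

\noindent{\small AMS Subject Classification: 81Q35, 34L15, 35P15, 35R02.}
\smallskip

\noindent{\small Keywords: Lieb--Thirring inequalities, metric graphs,
rearrangement, sharp constants.}

\section{Introduction}

The subject of this paper is the best constant $L_\gamma(\G)$ in the
Lieb--Thirring inequality
\begin{equation}\label{LT}
\sum_j|\lambda_j|^\gamma\leq L_\gamma(\G)\int_\G V^{\gamma+1/2}\dx ,
\end{equation}
where $\G$ is a \emph{non-compact metric graph}, $V\geq 0$, and the
$\lambda_j$ are the negative eigenvalues of $-d^2/dx^2-V$ with Kirchhoff
conditions at the vertices. We first describe the results informally, leaving
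the definitions to Section~\ref{sec:setting}.

When $\G=\R$ and $\gamma\geq3/2$, theorems of Lieb and Thirring \cite{LT} and
of Aizenman and Lieb \cite{AL} show that the best constant is the
\emph{semiclassical} one,
\begin{equation}\label{Lcl}
L_\gamma(\R)=\Lcl_\gamma:=\frac{\Gamma(\gamma+1)}{2\sqrt\pi\,\Gamma(\gamma+3/2)},
\qquad \Lcl_{3/2}=\frac3{16}.
\end{equation}
Demirel and Harrell \cite{DH} discovered that on a graph the best constant
depends on the topology. It is semiclassical for $\gamma\geq2$ on trees
without terminal edges, but it can be larger on a loop attached to a
half-line (Figure~\ref{fig}.c). This raises the problem of deciding
\emph{which graphs have the semiclassical constant}.

The sum rules of \cite{DH} give the sharp constant when $\G$ carries harmonic
functions whose squared slopes add up to a positive constant. This
requirement fails for the graphs in Figures~\ref{fig}.a and \ref{fig}.b, and
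to our knowledge the problem was open even for these two. For $\gamma<2$ it
was open even for three half-lines with a common origin. Indeed, Exner asked
whether star graphs have the same constants as the line, and Demirel-Frank
\cite{DF} proved this for an even number of half-lines, or for radial
potentials. Estimates of a different kind on regular trees are found in
\cite{EFK}.

\begin{figure}[t]
\begin{center}
\begin{tikzpicture}[scale=0.95]
\node (a1) at (-1.2,0) {$\infty$};
\node (a2) at (2.2,0) {$\infty$};
\draw (a1)--(0,0) (1,0)--(a2);
\draw (0,0) to[out=70,in=110] (1,0);
\draw (0,0) to[out=-35,in=-145] (1,0);
\fill (0,0) circle(2pt) (1,0) circle(2pt);
\node at (-1.1,0.8) {(a)};
\node (b1) at (3.6,0) {$\infty$};
\node (b2) at (7.4,0) {$\infty$};
\draw (b1)--(4.8,0)--(5.5,0.55)--(6.2,0)--(b2);
\draw (4.8,0)--(5.5,-0.55)--(6.2,0) (5.5,0.55)--(5.5,-0.55);
\fill (4.8,0) circle(2pt) (6.2,0) circle(2pt)
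      (5.5,0.55) circle(2pt) (5.5,-0.55) circle(2pt);
\node at (3.7,0.8) {(b)};
\node (c1) at (8.8,0) {$\infty$};
\draw (c1)--(10.2,0) (10.65,0) circle(0.45);
\fill (10.2,0) circle(2pt);
\node at (8.9,0.8) {(c)};
\end{tikzpicture}
\end{center}
\caption{Graphs (a) and (b) satisfy (H), while (c) does not.}
\label{fig}
\end{figure}

We solve the problem for all $\gamma\geq3/2$, which is the whole range where
the constant of the line is semiclassical. The answer is the condition (H)
that Adami, Serra and Tilli \cite{AST} introduced for the NLS energy: no
single edge separates a compact part of $\G$ from infinity. If (H) holds,
then $L_\gamma(\G)=\Lcl_\gamma$, whatever the lengths of the edges and the
number of cycles (Theorem~\ref{main}). If (H) fails, then
$L_\gamma(\G)>\Lcl_\gamma$ for suitable lengths (Theorem~\ref{converse}). We
also study the cases of equality, and deduce a lower bound for the
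eigenvalues of compact graphs without cut-edges.

The guiding idea comes from \cite{AST}. Under (H) there are two ways to
infinity from every point, so a positive function takes almost every value in
its range at least twice. It can then be rearranged on the \emph{line},
rather than on the half-line, with no increase of energy. This controls
$\lambda_1$, but the higher eigenvalues cannot be compared with those of the
line one at a time (Example~\ref{noPolya}). Moreover, a system
$w=(w_1,\ldots,w_N)$ of eigenfunctions has no level sets to be ordered.

We therefore rearrange the \emph{matrix density} $ww^T$, which can be cut and
moved with no regard to continuity. A path is detached from $\G$ and inserted
into another edge, once at each of its two ends, and the two outcomes are
averaged. The path itself is treated symmetrically, as if it were a line.
The two ends play the role of the two preimages of \cite{AST} and, as in that
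paper, the procedure is a hybrid of two operations acting on different parts
of the graph. It yields a Saint-Venant inequality for matrix densities
(Lemma~\ref{hybrid}), which is the main new tool.

From there to \eqref{LT} one only has to complete a square with a primitive
of $ww^T$. On the line we claim no novelty for this step. It is close to the
commutation method \cite{BL1} and to the use of the cumulated mass in
\cite{BL2}. We also recall matrix fields of this kind from 2026 preprints on
the Lieb--Thirring conjecture on $\R$, by Read and Schulz and by OpenAI; this
attribution is from memory, and no result of theirs is used.

\bigskip

Inequality \eqref{LT} expresses the energy cost of the Pauli principle, and
it originates in the theory of the stability of matter (see \cite{FLW}). On
a graph it concerns fermions in a network of thin wires. Our results say
that, as measured by \eqref{LT} with $\gamma\geq 3/2$, a network can bind
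more efficiently than a straight wire only if it has a dead end.

Section~\ref{sec:setting} fixes the notation and states the theorems.
Section~\ref{sec:prelim} collects some elementary tools, and
Section~\ref{sec:aux} contains the rearrangement lemma. The theorems are
proved in Sections~\ref{sec:sharp} and~\ref{sec:general}.

\section{Setting, notation and main results}\label{sec:setting}

A metric graph $\G$ is a connected multigraph with finitely many edges, each
identified with a bounded interval or with a half-line. Loops are allowed.
The far end of a half-line is a \emph{vertex at infinity} and has degree one;
all other vertices are called \emph{finite}. The space $H^1(\G)$ consists of
the real continuous functions on $\G$ that are $H^1$ on every edge.

Let $\gamma\geq1/2$ and $0\leq V\in L^{\gamma+1/2}(\G)$. The quadratic form
\[
Q(u)=\int_\G\bigl(|u'|^2-Vu^2\bigr)\dx,\qquad u\in H^1(\G),
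\]
defines a self-adjoint operator whose negative spectrum is discrete. Its
negative eigenvalues $\lambda_1\leq\lambda_2\leq\ldots$ are repeated
according to multiplicity, and $L_\gamma(\G)$ is the least constant for which
\eqref{LT} holds for all such $V$.

An elementary estimate confines this constant to a fixed range.

\begin{theorem}\label{general}
For every non-compact $\G$ and every $\gamma\geq1/2$,
\[
L_\gamma(\R)\leq L_\gamma(\G)\leq 2L_\gamma(\R).
\]
\end{theorem}

To locate it within the range we use the following condition from \cite{AST}.

\begin{itemize}
\item[(H)] Whichever edge is deleted from $\G$ (its endpoints being kept), no
connected component of the resulting graph is free of vertices at infinity.
\end{itemize}

This condition does not involve the lengths. A tree satisfies it precisely
when it has no finite vertex of degree one. Our main result is the following.

\begin{theorem}\label{main}
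If $\G$ satisfies {\rm(H)}, then $L_\gamma(\G)=\Lcl_\gamma$ for every
$\gamma\geq3/2$. In particular,
\begin{equation}\label{LT32}
\sum_j|\lambda_j|^{3/2}\leq\frac3{16}\int_\G V^2\dx .
\end{equation}
\end{theorem}

No other topology has this property for all lengths.

\begin{theorem}\label{converse}
Let $\G$ be non-compact and violate {\rm(H)}, and let $\gamma\geq3/2$. Then
\[
\sup L_\gamma(\G)>\frac4e\,\Lcl_\gamma>\Lcl_\gamma ,
\]
where the supremum is over all choices of lengths for the bounded edges. For
$\gamma=3/2$ the supremum equals $3/8$.
\end{theorem}

On the line, reflectionless potentials give equality in \eqref{LT32} with any
number of eigenvalues (see \cite{LT}). Equality also occurs on the graphs of
\cite[Example~2.4]{AST}.

\begin{example}\label{towers}
Given $0<a_1<\ldots<a_n$, identify $a_i$ with $-a_i$ in $\R$ for every $i$.
We call the resulting graph a \emph{tower}. The even functions
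$V=2\kappa^2\sech^2(\kappa x)$ and $u=\sech(\kappa x)$ are well defined on
it, and $Q(u)=-\kappa^2\|u\|_{L^2}^2$. Since $\int V^2\dx=16\kappa^3/3$,
equality holds in \eqref{LT32}.
\end{example}

\begin{theorem}\label{equality}
Let $\G$ satisfy {\rm(H)}, and let $V\not\equiv0$ have finitely many negative
eigenvalues and give equality in \eqref{LT32}. Then either $\G$ is the line,
or $\G$ is a tower and there is exactly one negative eigenvalue.
\end{theorem}

On trees a simpler argument reaches below $\gamma=3/2$. In particular, it
answers Exner's question for every $\gamma\geq1$.

\begin{theorem}\label{trees}
If $\G$ is a tree satisfying {\rm(H)}, then $L_\gamma(\G)=L_\gamma(\R)$ for
every $\gamma\geq1$.
\end{theorem}

We do not decide whether (H) implies $L_\gamma(\G)=L_\gamma(\R)$ in the
remaining cases, namely $\gamma<1$ for trees and $\gamma<3/2$ for graphs with
cycles.

Our last result concerns the eigenvalues $0=\mu_1<\mu_2\leq\ldots$ of the
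Kirchhoff Laplacian on a compact graph.

\begin{theorem}\label{compact}
On a compact graph of total length $\ell$ without cut-edges,
\[
\mu_{k+1}\geq\frac{\mu_2+\cdots+\mu_{k+1}}{k}\geq\frac{3k^2}{\ell^2}
\qquad\forall k\geq1.
\]
\end{theorem}

For $k\geq10$ this is stronger than Friedlander's bound
$\mu_{k+1}\geq\pi^2(k+1)^2/(4\ell^2)$, which is sharp when cut-edges are
allowed \cite{Fr}. The improvement in \cite{BaLe} concerns $\mu_2$, while the
one for higher eigenvalues in \cite{BKKM} requires $k$ to be large compared
with the number of independent cycles.

\section{Some preliminary results}\label{sec:prelim}

Let $\widehat\G$ be the multigraph obtained from $\G$ by merging all vertices
at infinity into one vertex, denoted by $\infty$. For non-compact $\G$,
\begin{equation}\label{Hhat}
\text{$\G$ satisfies (H)}\iff\text{$\widehat\G$ has no cut-edge.}
\end{equation}
Indeed, after an edge is deleted, $\widehat\G$ stays connected exactly when
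every vertex can still be joined to $\infty$.

The next lemma is the classical ear decomposition \cite{Ro}. It takes the
place of the covering by trails in \cite[Lemma~5.1]{AST}.

\begin{lemma}\label{ear}
Let $\K$ be a finite connected multigraph with at least one edge, no cut-edge
and a marked vertex $\infty$. If $\K$ is not a cycle, then $\K=\K'\cup P$,
where
\begin{itemize}
\item[(i)] $\K'$ is connected, contains $\infty$, and has at least one edge
and no cut-edge;
\item[(ii)] $P$ is a path, possibly closed, that meets $\K'$ exactly at its
endpoints.
\end{itemize}
\end{lemma}

\begin{proof}
Every edge lies on a cycle, so there is a cycle through $\infty$, and it
satisfies (i). Suppose that a proper subgraph satisfies (i). Take an edge
outside it that is incident to one of its vertices, and follow a cycle
through this edge until it first returns to the subgraph. Adding this path
preserves (i). Repeat until $\K$ is exhausted, and let $P$ be the last path
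added.
\end{proof}

A \emph{density} is an integrable function $\rho$ on the edges of a graph,
with values in the positive semidefinite real symmetric $N\times N$ matrices.
A \emph{primitive} of $\rho$ is a family $M=(M_e)$ of absolutely continuous
functions with values in the symmetric matrices, one for each edge, such that
$M_e'=\rho$. We agree that $M_e$ changes sign when the coordinate on $e$ is
reversed, so the definition does not depend on orientations. The \emph{flux}
of $M$ at a vertex $\vv$ is
\[
\Phi_M(\vv)=\sum_{e\text{ starts at }\vv}M_e(\vv)
-\sum_{e\text{ ends at }\vv}M_e(\vv),
\]
and its \emph{cost} on a subgraph $\K$ is
\[
J(M,\K)=\int_\K\tr(M\rho M)\dx .
\]
Thus $J$ is a nonnegative quadratic form in $M$. At a vertex of degree two,
zero flux means that $M$ is continuous once the two edges are oriented
consistently.

\begin{remark}\label{reparam}
If an edge is reparametrized and $\rho\dx$ is transported as a measure, then
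primitives, fluxes and costs are preserved. As far as these notions are
concerned, we may therefore treat half-lines as bounded edges.
\end{remark}

\begin{lemma}\label{interval}
Let $M$ be a primitive of $\rho$ on $[a,b]$. Set $B=\int_a^b\rho\dx$ and
$X=(M(a)+M(b))/2$. Then
\[
J(M,[a,b])=\frac1{12}\tr B^3+\tr(XBX),
\]
and the last term is nonnegative.
\end{lemma}

\begin{proof}
Since $(\tr M^3)'=3\tr(M\rho M)$, the cost equals
$\frac13\tr\bigl[(X+B/2)^3-(X-B/2)^3\bigr]$. Expand, and use the cyclicity of
the trace and $B\geq0$.
\end{proof}

The cheapest primitive on an interval is thus the \emph{symmetric} one, which
runs from $-B/2$ to $B/2$ and costs $\frac1{12}\tr B^3$. The one that starts
from $0$ costs four times as much. The same factor separates the Dirichlet
integrals of the symmetric and the monotone rearrangement of a function.

The following example shows why the eigenvalues have to be treated together.

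\begin{example}\label{noPolya}
In Figure~\ref{fig}.a, give the bounded edges the lengths $s_1=3\pi/4$ and
$s_2=7\pi/4$. Cut both half-lines at distance $t=\arctan(1/2)$ from the
junctions, and impose Dirichlet conditions at the cuts. Let $u$ solve
$-u''=u$ on each edge, with value $1$ at one junction and $0$ at the other.
The sums of the outgoing derivatives at the two junctions are
\[
-\cot t-\cot s_1-\cot s_2=0\qquad\text{and}\qquad
\frac1{\sin s_1}+\frac1{\sin s_2}=0,
\]
so $u$ is an eigenfunction. Exchanging the junctions gives a second one. As
the lowest eigenvalue is simple, the third is at most $1$. Yet the total
length is $2t+5\pi/2<3\pi$, and on an interval of that length the third
Dirichlet eigenvalue is greater than $1$.
\end{example}

\section{Two auxiliary inequalities}\label{sec:aux}

For $N=1$ the following lemma is a dual form of the Saint-Venant inequality
for doubly connected graphs (see \cite{MP}), which can be obtained by
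symmetric rearrangement. The point is that the constant does not depend on
$N$.

\begin{lemma}[rearrangement of densities]\label{hybrid}
Let $\G$ satisfy {\rm(H)}, let $\rho$ be a density on $\G$, and set
$A=\int_\G\rho\dx$. Then $\rho$ has a primitive $M$ such that
\begin{equation}\label{SV}
\Phi_M(\vv)=0\quad\text{at every finite vertex $\vv$,}\qquad
J(M,\G)\leq\frac1{12}\tr A^3 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Hhat} and Remark~\ref{reparam}, it suffices to consider a compact
graph $\K$ without cut-edges and with a marked vertex $\infty$, at which no
condition on the flux is imposed. We argue by induction on the number of
independent cycles of $\K$.

If $\K$ is a cycle, we open it at $\infty$ and take the symmetric primitive.
Otherwise, write $\K=\K'\cup P$ as in Lemma~\ref{ear}. Let $\vv_1,\vv_2$ be
the endpoints of $P$, and let $B=\int_P\rho\dx$.

\smallskip
\emph{Step 1: moving $P$ to one of its ends.} For $i=1,2$, choose an end of
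an edge of $\K'$ at $\vv_i$. Detach it from $\vv_i$, and join it to $\vv_i$
again through a copy $P_i$ of $P$ that carries the density of $P$. The new
graph $\K_i$ is a subdivision of $\K'$. Hence it has no cut-edge, and it has
one independent cycle fewer than $\K$. Its density still has integral $A$. By
induction there is a primitive $M_i$ on $\K_i$, with zero flux away from
$\infty$, such that
\begin{equation}\label{induction}
J(M_i,\K_i)\leq\frac1{12}\tr A^3 .
\end{equation}
When $\vv_1=\vv_2$ we make the same choices for $i=1$ and $i=2$.

Orient $P_i$ away from $\vv_i$. Along it $M_i$ runs from $X_i-B/2$ to
$X_i+B/2$, for some symmetric matrix $X_i$. Now discard $P_i$ and regard
$M_i$ as a primitive of $\rho$ on $\K'$. In the flux at $\vv_i$, the term
$X_i-B/2$ due to $P_i$ is replaced by the term $X_i+B/2$ due to the edge that
had been detached. So on $\K'$ we have
\begin{equation}\label{flux}
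\Phi_{M_i}(\vv)=
\begin{cases}
B&\text{if $\vv=\vv_i$,}\\
0&\text{if $\vv\neq\vv_i$,}
\end{cases}
\qquad\text{for all }\vv\neq\infty.
\end{equation}
Moreover, by Lemma~\ref{interval},
\begin{equation}\label{costi}
J(M_i,\K')=J(M_i,\K_i)-\frac1{12}\tr B^3-\tr(X_iBX_i).
\end{equation}

\smallskip
\emph{Step 2: averaging over the two ends.} Define a primitive of $\rho$ on
$\K$ by
\[
M=\begin{cases}
(M_1+M_2)/2&\text{on $\K'$,}\\
\text{the symmetric primitive}&\text{on $P$.}
\end{cases}
\]
Each end of $P$ contributes $-B/2$ to the flux at the vertex where it lies.
By \eqref{flux}, this cancels the contribution of $\K'$ at any vertex other
than $\infty$, also when $\vv_1=\vv_2$. The inner vertices of $P$ have degree
two and $M$ is continuous there. Thus $\Phi_M=0$ away from $\infty$.

Finally, $J(M,P)=\frac1{12}\tr B^3$. The parallelogram identity and
\eqref{costi} then give
\begin{equation}\label{identity}
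J(M,\K)=\frac12\sum_{i=1}^2\Bigl(J(M_i,\K_i)-\tr(X_iBX_i)\Bigr)
-\frac14J(M_1-M_2,\K'),
\end{equation}
and \eqref{SV} follows from \eqref{induction}.
\end{proof}

We deduce a Gagliardo--Nirenberg inequality for systems. For $N=1$ it is
equivalent to the energy bound of \cite[Theorem~2.3]{AST} with $p=4$.

\begin{theorem}\label{GN}
Let $\G$ satisfy {\rm(H)}, let $w\in H^1(\G)^N$, and let $A=\int_\G ww^T\dx$
be its Gram matrix. Then
\begin{equation}\label{GNadd}
\int_\G|w|^4\dx\leq\int_\G|w'|^2\dx+\frac1{12}\tr A^3
\end{equation}
and
\begin{equation}\label{GNmult}
\Bigl(\int_\G|w|^4\dx\Bigr)^2\leq\frac13\,\tr A^3\int_\G|w'|^2\dx .
\end{equation}
\end{theorem}

\begin{proof}
Let $M$ be given by Lemma~\ref{hybrid} for $\rho=ww^T$, so that
$J(M,\G)=\int_\G|Mw|^2\dx$. On every edge,
\[
(w\cdot Mw)'=2\,w'\cdot Mw+|w|^4 .
\]
Integrate and sum over the edges. Since $w$ is continuous, the boundary terms
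at a finite vertex $\vv$ add up to $-w(\vv)\cdot\Phi_M(\vv)w(\vv)=0$. Those
at infinity vanish, because $M$ is bounded and $w\to0$. Therefore
\[
\int_\G|w|^4\dx=-2\int_\G w'\cdot Mw\dx .
\]
The Cauchy--Schwarz inequality and \eqref{SV} now give \eqref{GNmult}.
Completing the square instead, we find
\begin{equation}\label{square}
\int_\G|w|^4\dx=\int_\G|w'|^2\dx+J(M,\G)-\int_\G|w'+Mw|^2\dx ,
\end{equation}
which gives \eqref{GNadd}.
\end{proof}

\section{Proof of the results under assumption (H)}\label{sec:sharp}

The lower bounds for $L_\gamma(\G)$ in Theorems~\ref{main} and \ref{trees}
follow from \eqref{Lcl} and Theorem~\ref{general}, which is proved
independently in Section~\ref{sec:general}. Here we deal with the upper
bounds.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $V\in L^2(\G)$, and let $u_1,\ldots,u_N$ be orthonormal eigenfunctions
with eigenvalues $\lambda_j=-\kappa_j^2$, $\kappa_j>0$. Set
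\begin{equation}\label{defw}
w_j=\sqrt{2\kappa_j}\,u_j,\qquad S=\sum_{j=1}^N\kappa_j^3 .
\end{equation}
The Gram matrix of $w$ is diagonal with entries $2\kappa_j$, so $\tr A^3=8S$.
Also, $Q(w_j)=-2\kappa_j^3$ gives
\[
\int_\G|w'|^2\dx=\int_\G V|w|^2\dx-2S .
\]
Substituting in \eqref{GNadd}, we obtain
\begin{equation}\label{chain}
\frac43S\leq\int_\G\bigl(V|w|^2-|w|^4\bigr)\dx\leq\frac14\int_\G V^2\dx .
\end{equation}
This holds for every finite set of eigenvalues, and \eqref{LT32} follows.

For $\gamma>3/2$ we use the argument of \cite{AL}. For $t>0$ we have
$(V-t)_+\in L^2(\G)$ and $V-t\leq(V-t)_+$. The min-max principle and
\eqref{LT32} therefore yield
\[
\sum_j(|\lambda_j|-t)_+^{3/2}\leq\frac3{16}\int_\G(V-t)_+^2\dx .
\]
Multiply by $t^{\gamma-5/2}$ and integrate over $t>0$. In terms of Euler's
beta function $\mathrm B$, this gives \eqref{LT} with the constant
\[
\frac3{16}\,\frac{\mathrm B(\gamma-3/2,\,3)}{\mathrm B(\gamma-3/2,\,5/2)}
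=\Lcl_\gamma .\qedhere
\]
\end{proof}

\begin{remark}
The proof also covers positive semidefinite real $n\times n$ matrix
potentials, as in the theorem of Laptev and Weidl on the line \cite{LW}. Let
$w$ be the $N\times n$ matrix with rows $\sqrt{2\kappa_j}\,u_j^T$, and keep
$\rho=ww^T$. Then $w\cdot Mw$, $|w|^4$, $V|w|^2$ and $V^2$ are replaced by
$\tr(w^TMw)$, $\tr\bigl((w^Tw)^2\bigr)$, $\tr(Vw^Tw)$ and $\tr V^2$
respectively.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{equality}]
Define $w$ by \eqref{defw}, using all the $N\geq1$ negative eigenvalues. Then
$A$ is positive definite, and by \eqref{chain} equality holds in
\eqref{GNadd}. By \eqref{square}, the primitive constructed in
Lemma~\ref{hybrid} satisfies
\begin{equation}\label{rigid}
w'=-Mw,\qquad J(M,\G)=\frac1{12}\tr A^3 .
\end{equation}
If $w$ vanished at some point, the linear equation in \eqref{rigid} would
propagate the zero to all of $\G$. So $w$ never vanishes.

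Assume that $\G$ is not the line, and use the notation of the proof of
Lemma~\ref{hybrid} with $\K=\widehat\G$. From \eqref{induction},
\eqref{identity} and \eqref{rigid} we get
\begin{equation}\label{rigid2}
\tr(X_1BX_1)=0,\qquad (M_1-M_2)w=0\quad\text{on $\K'$.}
\end{equation}
If both endpoints of $P$ were $\infty$, then $P$ would be a line
disconnected from the rest of $\G$. We may thus assume that $\vv_1$ is
finite. If $\vv_2\neq\vv_1$, then by \eqref{flux} the flux of $M_1-M_2$ at
$\vv_1$ is $B$, and \eqref{rigid2} gives $Bw(\vv_1)=0$. This is impossible,
because
\[
w(\vv_1)\cdot Bw(\vv_1)=\int_P\bigl(w\cdot w(\vv_1)\bigr)^2\dx>0 .
\]
Hence $P$ is a closed path of finite length.

It follows that $w$ remains continuous when $P$ is moved as in Step~1. With
the original lengths, $\K_1$ corresponds to a metric graph that satisfies
(H), and on it $w$ again gives equality in \eqref{GNadd}. The graph $\G$ is
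recovered by gluing the two ends of $P_1$. Iterating, we reach the line after
finitely many steps. Thus $\G$ arises from $\R$ by gluing finitely many pairs
of points, and $w$ takes the same value at the two points of each pair.

Consider the last step, where $P_1$ is an interval $[a,b]\subset\R$ and
$w(a)=w(b)$. From now on $M$ denotes the symmetric primitive of $ww^T$ on
$\R$. By \eqref{rigid}, applied on the line,
\begin{equation}\label{system}
w'=-Mw,\qquad M'=ww^T .
\end{equation}
In particular $w$ is real analytic. Its components are linearly independent
on $\R$, hence on $[a,b]$, so $B$ is positive definite. Then \eqref{rigid2}
gives $X_1=0$, that is, $M(a)=-M(b)$.

The pair $\bigl(w(a+b-x),-M(a+b-x)\bigr)$ also solves \eqref{system}, and it
agrees with $(w,M)$ at $x=a$. So the two coincide, and $M(c)=0$ at
$c=(a+b)/2$. By \eqref{system} the matrix $M^2+ww^T$ is constant, and letting
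$x\to\infty$ shows that it equals $A^2/4$. At $x=c$ it has rank one, whence
$N=1$.

Now $M'=\kappa_1^2-M^2$ and $M(c)=0$, so that
$|w|=\kappa_1\sech(\kappa_1(x-c))$. Two distinct points where $w$ has the
same value are symmetric about $c$. Therefore $\G$ is a tower.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{trees}]
For every unoriented path $P$ that joins two distinct vertices at infinity,
let
\[
p_P=\prod_{\vv}(\deg\vv-1)^{-1},
\]
the product being over the finite vertices of $P$. For every edge $e$ we have
$\sum_{P\supset e}p_P=1$. Indeed, $p_P$ is the probability of obtaining $P$
when $e$ is prolonged in both directions, choosing at each vertex one of the
other edges uniformly at random.

Let $H_P$ be the operator on $P\simeq\R$ with potential $V|_P$. Denote its
negative eigenvalues by $\lambda_{i,P}$, and its normalized eigenfunctions,
extended by zero to $\G$, by $\varphi_{i,P}$. Let $u_j$ be orthonormal
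eigenfunctions on $\G$, and let $\sigma_{j,P}$ be the spectral measure of
$H_P$ at the vector $u_j|_P$. Then $\sum_Pp_P\,\sigma_{j,P}$ has total mass
$\|u_j\|^2_{L^2}=1$ and mean $Q(u_j)=\lambda_j$. As $t\mapsto(-t)_+^\gamma$
is convex, Jensen's inequality gives
\[
|\lambda_j|^\gamma\leq\sum_Pp_P\sum_i|\lambda_{i,P}|^\gamma
\langle u_j,\varphi_{i,P}\rangle^2 .
\]
Summing over $j$ and using Bessel's inequality, we conclude that
\[
\sum_j|\lambda_j|^\gamma\leq\sum_Pp_P\,L_\gamma(\R)\int_PV^{\gamma+1/2}\dx
=L_\gamma(\R)\int_\G V^{\gamma+1/2}\dx .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{compact}]
Impose a Dirichlet condition at one vertex $\vv$. Let $u_1,\ldots,u_k$ be the
first $k$ orthonormal eigenfunctions of the resulting problem. The constraint
has codimension one, so the min-max principle gives
$\int|u_j'|^2\dx\leq\mu_{j+1}$.

Attach two half-lines at $\vv$. The new graph satisfies (H), and
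$w=(u_1,\ldots,u_k)$ extends to it by zero. We have $\tr A^3=k$, while
$\int|w|^4\dx\geq k^2/\ell$ by the Cauchy--Schwarz inequality. Hence
\eqref{GNmult} gives
\[
\frac{k^4}{\ell^2}\leq\frac k3\,(\mu_2+\cdots+\mu_{k+1}).\qedhere
\]
\end{proof}

\section{Proof of the results for general graphs}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{general}]
Take a potential on $\R$ and its first $N$ eigenfunctions. Approximate the
latter in $H^1(\R)$ by functions supported in a bounded interval. Copy this
interval, with the potential and the functions, into a half-line of $\G$, and
extend everything by zero. By the min-max principle, the first $N$
eigenvalues on $\G$ are at most those on $\R$, up to an arbitrarily small
error. The integral of $V^{\gamma+1/2}$ has not increased, so
$L_\gamma(\G)\geq L_\gamma(\R)$.

For the other inequality, double every edge of $\G$. All degrees become even,
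so there is a closed walk on $\G$ that traverses every edge exactly twice.
Cut this walk at each visit to a vertex at infinity. We obtain a map from a
disjoint union of finitely many lines onto $\G$, which covers every edge
twice. Pulling back $u$ and $V$ by this map doubles each of $Q(u)$,
$\|u\|_{L^2}^2$ and $\int V^{\gamma+1/2}\dx$. By the min-max principle, the
$j$-th eigenvalue on the union of lines is at most $\lambda_j$. Applying
\eqref{LT} on each line gives $L_\gamma(\G)\leq2L_\gamma(\R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
Since (H) fails, some cut-edge $e$ separates a compact subgraph $\mathcal C$,
possibly a single vertex, from all the vertices at infinity. Let the
coordinate on $e$ start at $\mathcal C$. Given $R>0$, choose the lengths so
that $e$ has length at least $R$ and $\mathcal C$ has total length at most
$1/R$.

Put $\nu=\gamma-1/2$, $\varphi=\sech^\nu x$ and $V_0=\nu(\nu+1)\sech^2x$. Then
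\[
-\varphi''-V_0\varphi=-\nu^2\varphi,\qquad\varphi'(0)=0 .
\]
Let $V=V_0$ on $[0,R]\subset e$ and $V=0$ elsewhere. Consider the function
equal to $\varphi-\varphi(R)$ on $[0,R]$, to $1-\varphi(R)$ on $\mathcal C$,
and to zero on the rest of $\G$. Its Rayleigh quotient tends to $-\nu^2$ as
$R\to\infty$. Since
\[
\int_0^\infty V_0^{\nu+1}\dx
=\bigl(\nu(\nu+1)\bigr)^{\nu+1}\,
\frac{\sqrt\pi\,\Gamma(\nu+1)}{2\,\Gamma(\nu+3/2)},
\]
the first eigenvalue alone gives
\[
\sup L_\gamma(\G)\geq\frac{\nu^{2\nu+1}}{\int_0^\infty V_0^{\nu+1}\dx}
=4\Bigl(\frac\nu{\nu+1}\Bigr)^{\nu}\Lcl_\gamma .
\]
The first claim follows from $(1+1/\nu)^\nu<\exp(1)$. When $\gamma=3/2$ the
right-hand side equals $3/8$, which is also an upper bound by
Theorem~\ref{general}.
\end{proof}

\end{document}
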